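# Existence and Independence of Conservation Laws in Diffusion Limited Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove conservation laws for diffusion limited aggregation (DLA) on the square lattice, for any positive sticking probabilities. Every harmonic moment of order at least two converges, and any finite set of the limits has an infinitely differentiable joint density. DLA therefore has infinitely many functionally independent conserved quantities. The first moment converges exactly when the cluster satisfies an explicit sparseness condition. All harmonic functions of bounded energy are conserved simultaneously, up to square-root noise and a logarithm. Simulating surface tension by partial sticking destroys none of these laws.

Forty-five years after Witten and Sander introduced diffusion limited aggregation (DLA) [1], few of its properties have been proved. On the square lattice the radius of a cluster of $t$ particles is $O(t^{2/3})$ [2], the number of holes tends to infinity [3], and the edge boundary grows linearly [4]. It is still unknown whether the radius grows faster than $\sqrt t$ [4].

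Mineev-Weinstein and Mainieri [5] found in simulations that the harmonic moments of a DLA cluster settle to constants. They proposed that the model has a possibly infinite set of conserved quantities, and noted that the distribution of these quantities was unknown. Here we prove that the set is infinite, that its members obey no smooth relation, and that their distribution is smooth. We also extend the conservation from single moments to all harmonic functions at once.

We first recall the continuum theory. In Laplacian growth a domain $S(t)$ gains area according to its harmonic measure $\omega_t$ from infinity. If $h$ is harmonic outside $S(0)$ and vanishes at infinity, then

$$\frac{d}{dt}\int_{S(t)\setminus S(0)}h\,dx\,dy=\int h\,d\omega_t=0. \tag{1}$$

The choice $h=z^{-n}$ gives the conserved harmonic moments [6, 7]. They have been measured in a Hele-Shaw cell [8], and martingales have been studied for a stochastic version of the continuum problem [9].

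On the lattice, Eq. (1) becomes a martingale identity. Such martingales are central to the work of Jerison, Levine and Sheffield on internal DLA [10]. The closest work on external DLA is that of Dembo and Junge [4], who use them to bound the boundary and the vacancies. Their kernel behaves like a multiple of $\operatorname{Re}z^{-2}$, so for ordinary DLA the convergence of that part of the second moment is a short step from their identity. Our main result, Theorem 2, needs a different argument, because a martingale limit need not have a density.

The model is as follows. Identify $\mathbb Z^2$ with the Gaussian integers, and write $|x|$ for the modulus and $\|x\|$ for the maximum norm. A *cluster* is a finite connected set $A\ni0$. Its radius is $R(A)=\max_A\|x\|$, its set of vacant neighbors is $\partial A$, and $\bar A=A\cup\partial A$. Fix $p_1,\dots,p_4\in(0,1]$ and let $p=\min p_j$.

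A walker comes from infinity. At a site $x$ with $j\ge1$ occupied neighbors it sticks with probability $p_A(x)=p_j$. Whenever it does not stick, it attempts a step to a uniformly chosen neighbor, and stays in place if that neighbor is occupied. Let $\nu_A$ be the law of the site where it sticks. Ordinary DLA has all $p_j=1$. Surface tension was simulated in [5] by $(p_1,p_2,p_3)=(0.08,0.3,1)$.

Start from $A_0=\{0\}$, draw $X_t$ from $\nu_{A_{t-1}}$, and put $A_t=A_{t-1}\cup\{X_t\}$ and $A_\infty=\bigcup A_t$. Let $\mathcal F_t$ be the history up to time $t$. The moments are

$$m_n(t)=\sum_{s=1}^tX_s^{-n},\qquad n=1,2,\dots \tag{2}$$

The sums over vacant sites used in [5] differ from these by a sign and a constant. Positive constants $c,C$ may depend on the $p_j$ and on the orders of the moments, but never on the cluster or the time.

**Theorem 1.** *(a) For $n\ge2$, $m_n(t)$ converges almost surely and in every $L^q$, $q<\infty$. With $v=\mathbb E\sum_{s>t}|X_s|^{-2n}$, which tends to zero as $t\to\infty$,*

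$$\mathbb E\sup_{T\ge t}|m_n(T)-m_n(t)|^2\le Cv\log(2+1/v). \tag{3}$$

*(b) Almost surely, $m_1(t)$ converges if and only if*

$$\sum_{x\in A_\infty\setminus\{0\}}|x|^{-2}<\infty. \tag{4}$$

*Proof.* Let $\Delta F(x)=\frac14\sum_{y\sim x}(F(y)-F(x))$. For $x\in\partial A$ define

$$F^A(x)=F(x)+\frac{1-p_A(x)}{4p_A(x)}\sum_{y\in A,\ y\sim x}\bigl(F(y)-F(x)\bigr). \tag{5}$$

Let $u_A(x)$ be the expected number of steps that a walker attempts from $x$. On $\partial A$ it equals $\nu_A(1-p_A)/p_A$. At each visit to $x$, the walker has probability at least $p4^{-2\|x\|}$ of following a shortest path toward $0$ and sticking at the first boundary site on it. These events are disjoint for different visits, so

$$u_A(x)\le p^{-1}4^{2\|x\|}\,\nu_A\{y:\|y\|\le\|x\|\}.$$

An attempted step from $x$ changes $F$ on average by $\Delta F(x)-\frac14\sum_{y\in A,\,y\sim x}(F(y)-F(x))$. Suppose that $F$ is real, vanishes at infinity, and has $\Delta F\ge0$ outside a finite set $Z$. The walker sticks almost surely, by recurrence. Summing over its steps and sending its starting point to infinity gives

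$$\sum_x\nu_A(x)F^A(x)\ge\sum_{x\in Z\setminus A}u_A(x)\Delta F(x). \tag{6}$$

Take $F(x)=|x|^{-n-1}+\operatorname{Re}(e^{i\theta}x^{-n})$, with $F(0)=0$. By Taylor's formula,

$$\Delta F(x)=\tfrac14(n+1)^2|x|^{-n-3}+O(|x|^{-n-4}),$$

so $Z$ can be chosen depending only on $n$. The bound on $u_A$ shows that the right side of (6) is at least $-C\sum\nu_A(x)|x|^{-n-1}$. Also $F^A(x)=\operatorname{Re}(e^{i\theta}x^{-n})+O(|x|^{-n-1})$. Since $\theta$ is arbitrary, the drift $\beta_s=\mathbb E[X_s^{-n}\mid\mathcal F_{s-1}]$ satisfies

$$|\beta_s|\le C_n\,\mathbb E\bigl[\,|X_s|^{-n-1}\mid\mathcal F_{s-1}\bigr]. \tag{7}$$

Let $n\ge2$. The $X_s$ are distinct nonzero sites, so $\sum|X_s|^{-n-1}$ and $\sum|X_s|^{-2n}$ are bounded by constants. For $Y_s\ge0$ and $1\le q<\infty$ one has [11]

$$\Bigl\|\sum\mathbb E[Y_s\mid\mathcal F_{s-1}]\Bigr\|_{L^q}\le C_q\Bigl\|\sum Y_s\Bigr\|_{L^q}.$$

Thus $\sum|\beta_s|$ lies in every $L^q$. So does the square function of the martingale $\sum(X_s^{-n}-\beta_s)$, and Burkholder's inequality [11] gives the convergence.

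By Doob's inequality and the case $q=2$, the left side of (3) is at most $Cv+C\,\mathbb E(\sum_{s>t}|X_s|^{-n-1})^2$. Split this sum at $|X_s|=\rho\ge2$ and apply Cauchy–Schwarz to the inner part:

$$\sum_{s>t}|X_s|^{-n-1}\le C\Bigl(\log\rho\sum_{s>t}|X_s|^{-2n}\Bigr)^{1/2}+C/\rho.$$

The choice $\rho=2+1/v$ proves (a). The same proof applies to growth from any initial cluster.

Now let $n=1$ and $V_t=\sum_{s\le t}|X_s|^{-2}$. Stop the growth when $V_t$ first exceeds an integer $k$. The stopped martingale is bounded in $L^2$, and by (7) the stopped drift is absolutely summable. Hence $m_1$ converges on $\{V_\infty\le k\}$ for every $k$.

Conversely, fix $t$, put $\delta=1/(4C_1)$ and $Y_s=m_1(s)-m_1(t)$, and let $\tau$ be the first $s>t$ with $|Y_s|>\delta$. For $t<s\le\tau$, (7) gives

$$\mathbb E\bigl[|Y_s|^2-|Y_{s-1}|^2\mid\mathcal F_{s-1}\bigr]\ge\tfrac12\mathbb E\bigl[|X_s|^{-2}\mid\mathcal F_{s-1}\bigr].$$

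Since $|Y_{s\wedge\tau}|\le1+\delta$, we get $\mathbb E(V_\tau-V_t)\le2(1+\delta)^2$. If $m_1$ converges, then $\tau=\infty$ for some $t$, and so $V_\infty<\infty$. ∎

Condition (4) holds if the number of sites of $A_\infty$ within distance $r$ of the origin is $O(r^{2-\epsilon})$, as is expected of a fractal. It implies that this number is $o(r^2)$, and hence that $R(A_t)/\sqrt t\to\infty$. Conservation of the first moment would therefore settle the open problem mentioned at the outset.

Convergence alone does not tell us how many conserved quantities there are. The limits could vanish, or all be smooth functions of a few of them. The next theorem excludes this.

**Theorem 2.** *For every $N\ge2$, the vector $(m_2(\infty),\dots,m_N(\infty))$ has a $C^\infty$ density on $\mathbb C^{N-1}$. More precisely, for $0<\gamma<1/(2N+2)$ and all $\xi\in\mathbb C^{N-1}$,*

$$\Bigl|\mathbb E\exp\Bigl(i\operatorname{Re}\sum_{n=2}^N\xi_nm_n(\infty)\Bigr)\Bigr|\le C_\gamma e^{-|\xi|^\gamma}. \tag{8}$$

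The proof has the cluster build a small closed room at an extreme tip, with one particle inside at any of four sites. Later walkers cannot detect which site was used, but the moments record it. Eberz-Wagner [3] produced holes by modifying the paths of walkers. We need in addition to control the position of the room, the growth during its construction, and the probabilities of its four versions. Using a hidden choice to bound a characteristic function follows the Bernoulli decomposition method for local limit theorems.

We use standard facts about simple random walk $S_j$ [12], including the Harnack inequality and the gambler's ruin estimate. For a finite nonempty set $B$, let $\tau_B$ be its hitting time, $\omega_B$ its harmonic measure from infinity, and $g_B$ its Green function with pole at infinity. This function is nonnegative, zero on $B$, harmonic elsewhere, and equal to $\frac2\pi\log|x|+O(1)$ at infinity. Moreover

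$$\Delta g_B=\omega_B,\qquad g_B(x)-g_{B'}(x)=\mathbb E_x\,g_B(S_{\tau_{B'}})\quad\text{for }B\subset B'. \tag{9}$$

We also use the discrete Beurling estimate [12, 13]. Suppose $B$ is connected and has diameter at least $\alpha r$. Then a walk started within distance $d\ge1$ of $B$ travels a distance $r$ before hitting $B$ with probability at most $C_\alpha(d/r)^{1/2}$.

Fix a cluster $A$ of radius $R$. After a translation and a lattice rotation, a site of maximal norm is at $(-1,0)$ and $\bar A\subset\{x_1\le0\}$. Lemmas 1 and 2 use these local coordinates. Put

$$g=g_{\bar A},\qquad M(r)=g(r,0),\qquad\eta=M(1)>0.$$

**Lemma 1.** *For integers $1\le\ell\le r$,*

$$cM(r)\,x_1^+/r\le g(x)\le CM(r)\qquad\text{if }\|x\|\le4r, \tag{10}$$

$$\mathbb P_{(\ell,0)}\bigl(S\text{ reaches }\|x\|=r\text{ before }\bar A\bigr)\le CM(\ell)/M(r). \tag{11}$$

*Proof.* By the Harnack inequality, $g$ is comparable to $M(r)$ on $[r,5r]\times[-5r,5r]$. From a site with $1\le x_1\le r$ and $|x_2|\le4r$, the walk reaches this rectangle before the column $x_1=0$ with probability at least $cx_1/r$. This gives the lower bound in (10).

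For an integer $k\ge0$, the function $g(y)-g(2k-y_1,y_2)$ is bounded, superharmonic on $\{y_1>k\}$, and zero on $\{y_1=k\}$. It is therefore nonnegative for $y_1\ge k$. Taking $k=\lceil(4r+x_1)/2\rceil$ bounds $g(x)$ by a value of $g$ in the rectangle, which gives the upper bound.

For (11), stop the walk at the first time $\tau$ at which it is in $\bar A$ or has norm $r$. Reflecting paths after their last visit to the column $x_1=0$ shows that

$$\mathbb P(j<\tau,\ (S_j)_1<0)\le\mathbb P(j<\tau,\ (S_j)_1>0).$$

The function $\psi(x)=(x_1^+)^2$ has $\Delta\psi\ge0$ everywhere and $\Delta\psi\ge\frac14$ on $\{x_1\ge0\}$. Hence

$$\mathbb E\psi(S_\tau)\ge\ell^2+\tfrac18\mathbb E\tau\ge\tfrac18\mathbb E|S_\tau|^2\ge\tfrac18r^2\,\mathbb P(\|S_\tau\|=r).$$

On the other hand, $\psi(S_\tau)\le Cr^2g(S_\tau)/M(r)$ by (10), and $\mathbb Eg(S_\tau)=M(\ell)$. ∎

In particular $M(r)\le C\eta r$, and $M(r')\le CM(r)$ for $r'\le4r$. We next show that moderate growth elsewhere cannot screen the tip. Let $d(x,A)$ be the graph distance and set

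$$w(x)=(\ell+\|x\|)^{1/2},\qquad U=\{x:d(x,A)\le w(x)\}.$$

**Lemma 2.** *There is a fixed integer $\ell\ge49$ such that, if $R\ge\ell$ and $B$ is connected with $A\subset B\subset U$, then*

$$\nu_B(x)\le C\eta\,w(x)\log R,\qquad g_{\bar B}(\ell,0)\ge c\eta. \tag{12}$$

*Proof.* Until $\ell$ is chosen, the constants do not depend on it. All sites of $U$ have norm at most $CR$, and $A$ has diameter at least $R$. Suppose $\|x\|\le CR$ and $x$ is within distance $d\ge1$ of $\bar B$. The Beurling estimate, the inequality $g_{\bar B}\le g$, and (10) give

$$g_{\bar B}(x)\le C(d/r)^{1/2}M(r),\qquad r=\ell+\|x\|. \tag{13}$$

Taking $d=1$ and using (9), we find $\omega_{\bar B}(x)\le C\eta w(x)$.

Let $\Pi$ be the transition matrix for the successive positions in $\partial B$ of a walker that never sticks. It is stochastic by recurrence and symmetric by path reversal. Each visit to $\partial B$ ends the walk with probability at least $p$, so

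$$\nu_B(x)\le\sum_{j\ge0}(1-p)^j\sum_y\Pi^j(x,y)\,\omega_{\bar B}(y).$$

A jump of $\Pi$ has length at most $CR$. By the Beurling estimate its length exceeds $\rho$ with probability at most $C\rho^{-1/2}$. Since $w(y)\le w(x)+\|x-y\|^{1/2}$, it follows that $\Pi^jw\le w+Cj\log R$. This proves the first bound.

For the second, apply (13) with $A$ in place of $B$ and $d=w(x)+2$. It gives $g(x)\le Cr^{-1/4}M(r)$ on $\bar B$. Divide $\bar B$ into the part with $\|x\|\le\ell$ and the shells $2^j\ell<\|x\|\le2^{j+1}\ell$. By (9) and (11),

$$M(\ell)-g_{\bar B}(\ell,0)\le C\sum_{j\ge0}\frac{M(\ell)}{M(2^j\ell)}\,(2^j\ell)^{-1/4}M(2^j\ell)\le C\ell^{-1/4}M(\ell).$$

Choose $\ell$ so that $C\ell^{-1/4}\le\frac12$, and use $M(\ell)\ge c\eta$. ∎

In the original coordinates, put $\Psi(z)=\sum_{n=2}^N\xi_nz^{-n}$ and $f=\operatorname{Re}\Psi$. For growth started from $A$ define

$$\phi(A)=\mathbb E_A\exp\Bigl(i\sum_{s\ge1}f(X_s)\Bigr),\qquad\Phi(r)=\max_{R(A)\le r}|\phi(A)|.$$

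The series converges by Theorem 1. The value $\phi(A)$ depends only on the unbounded component of $\mathbb Z^2\setminus A$, because that component determines the law of all future growth. The radius increases to infinity in unit steps, so by the Markov property the maximum defining $\Phi(r)$ is attained at radius $\lfloor r\rfloor$.

**Lemma 3.** *For every cluster $A$ of sufficiently large radius $R$, there is a $2\times2$ block $I$ of sites with $R\le\|x\|\le R+3$ such that, for all $\xi$,*

$$|\phi(A)|\le\Bigl[1-\frac{c}{(\log R)^{13}}\Bigl(4-\Bigl|\sum_{b\in I}e^{if(b)}\Bigr|\Bigr)\Bigr]\,\Phi(R+C\sqrt R). \tag{14}$$

*Proof.* We describe the construction in local coordinates. Define the interior of the room, its wall, and a surrounding zone by

$$I=\{1,2\}^2,\qquad W=\{0,1,2,3\}^2\setminus I,\qquad D=[-1,\ell+1]\times[-1,4].$$

Let $k=\lfloor\epsilon/(\eta\log R)\rfloor$. For a sequence $\mathbf x$ of $k$ sites in $U\setminus D$, let $\mu(\mathbf x)$ be the probability that the first $k$ walkers all avoid $D$ and stick at these sites in order. We claim that $\sum_{\mathbf x}\mu(\mathbf x)\ge\frac12$ if the constant $\epsilon$ is small enough.

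A walker that visits $D$ has probability at least $c$ of moving toward $(-1,0)$ and sticking in $D$. By (12), the probability that one of $k$ walkers visits $D$ while the cluster lies in $U$ is at most $Ck\eta\log R\le C\epsilon$.

To bound the probability of leaving $U$ we count paths, as in [2]. Suppose the first particle outside $U$ lands at $x$, and let $j=\lceil w(x)\rceil$. Then some lattice path of $j$ new particles, attached in order, ends at $x$. On this path $w\le2j$. By (12), the probability of leaving $U$ within $k$ steps is at most

$$\sum_x4^j\binom kj(Cj\eta\log R)^j\le\sum_{x\in\mathbb Z^2}(C\epsilon)^{\lceil w(x)\rceil}.$$

This tends to zero with $\epsilon$, and the claim follows.

For $b\in I$, order the 13 sites of $W\cup\{b\}$ by columns from left to right. Within a column take the wall sites from bottom to top, and then $b$ if it lies there. All these sites lie in $U$, and each is adjacent to $A$ or to an earlier site.

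Suppose the current cluster $B\subset U$ has gained in $D$ exactly the sites preceding $(j,j')$ in this order. Consider the path that runs from $(j+1,j')$ along its row to $(\ell,j')$ and then down to $(\ell,0)$. It avoids $\bar B$. By (9) and (12),

$$\nu_B(j,j')\ge p\,\omega_{\bar B}(j,j')\ge p\,4^{-\ell-3}g_{\bar B}(\ell,0)\ge c_0\eta.$$

Now stop the growth after $k+13$ steps or at the first particle outside $U$, whichever comes first. The final radius is at most $R+C\sqrt R$. Consider a history that interleaves a sequence $\mathbf x$ with the ordered sites of $W\cup\{b\}$. The room and all its neighbors lie in $D$, so particles of the room have no effect on a walker that avoids $D$. This history therefore has probability at least $(c_0\eta)^{13}\mu(\mathbf x)$, a bound independent of $b$.

For each $b$ these lower bounds add up to

$$\alpha=\binom{k+13}{13}(c_0\eta)^{13}\sum_{\mathbf x}\mu(\mathbf x)\ge\frac{c}{(\log R)^{13}}.$$

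Use the Markov property to write $\phi(A)$ as a sum over stopped histories, and split each probability into the lower bound just found and a remainder. The remainders, together with all other histories, have total mass $1-4\alpha$.

For fixed $\mathbf x$, the four choices of $b$ give final clusters that differ only inside the closed wall $W$. They have the same value of $\phi$, and their accumulated phases differ only through the factor $e^{if(b)}$. Hence

$$|\phi(A)|\le\Bigl(1-4\alpha+\alpha\Bigl|\sum_{b\in I}e^{if(b)}\Bigr|\Bigr)\Phi(R+C\sqrt R),$$

which implies (14). ∎

*Proof of Theorem 2.* Let $|\xi|$ be large. We first find $\rho\ge|\xi|^{1/(N+1)}$ such that

$$c\le|\Psi'(z)|\le1,\qquad|\Psi''(z)|\le C/\rho\qquad\text{for }\rho\le|z|\le4\rho. \tag{15}$$

Put $r_0=\max_n(Nn|\xi_n|)^{1/(n+1)}\ge|\xi|^{1/(N+1)}$. Then

$$Q(\zeta)=\Psi'(r_0\zeta)=\sum_{n=2}^Nq_n\zeta^{-n-1},\qquad\max_n|q_n|=1/N.$$

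This function has at most $N-2$ zeros, so one of the annuli $16^j<|\zeta|<16^{j+1}$, $0\le j\le N-2$, contains none. By Hurwitz's theorem, the normalized coefficient vectors with no zero in that annulus form a compact set. Thus $|Q|\ge c$ on $2\cdot16^j\le|\zeta|\le8\cdot16^j$. Take $\rho=2\cdot16^jr_0$. The upper bounds in (15) follow from $|q_n|\le1/N$.

Let $\rho\le R\le2\rho$, and let $b$ be the lower left site of the block in Lemma 3. By (15), the increments of $f$ from $b$ to $b+1$ and to $b+i$ are $\operatorname{Re}\Psi'(b)+O(1/\rho)$ and $-\operatorname{Im}\Psi'(b)+O(1/\rho)$. Both have modulus at most $1$, and one has modulus at least $c$. Consequently $|\sum_Ie^{if}|\le4-c$, and

$$\Phi(R)\le\bigl(1-c(\log\rho)^{-13}\bigr)\,\Phi(R+C\sqrt\rho).$$

This inequality can be iterated at least $c\sqrt\rho$ times between $\rho$ and $2\rho$. Since $\Phi\le1$,

$$|\phi(\{0\})|\le\exp\bigl(-c\sqrt\rho/(\log\rho)^{13}\bigr).$$

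This proves (8), and Fourier inversion gives the smooth density. ∎

It follows that the limits almost surely avoid any given set of Lebesgue measure zero. In particular, their real and imaginary parts are almost surely algebraically independent over the rationals. Taken together the limits determine $A_\infty$, since they give the Taylor coefficients at $0$ of the meromorphic function $\sum_{x\in A_\infty\setminus\{0\}}(x-z)^{-3}$.

We turn to surface tension. It was reported in [5] that partial sticking makes the moments decay to zero, apart from a residue attributed to trapped vacancies. In the model defined above, they are conserved in the same sense as for ordinary DLA, and for $n\ge2$ their limits are almost surely nonzero.

Even the exact law survives. If $h$ vanishes at infinity and is discrete harmonic off $A_t$, then (6), applied to $\pm h$ with $Z=A_t$, gives

$$\mathbb E\bigl[h^{A_{s-1}}(X_s)\mid\mathcal F_{s-1}\bigr]=0\qquad(s>t). \tag{16}$$

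By (5), partial sticking only adds a dipole to each bond formed by the new particle.

Anharmonic sums of $\cos(k\theta)/r^l$ served in [5] as a control. For $l\ge3$ these converge absolutely under any growth rule, as do the $m_n$ with $n\ge3$. What harmonicity contributes is the cancellation in (3), where a sum is controlled by the squares of its terms.

The same cancellation holds at the scale of the whole cluster, for all harmonic functions at once. Let $\mathcal E(h)=\sum_{\{x,y\}:\,x\sim y}(h(x)-h(y))^2$. Let $\mathcal H_t$ be the space of real functions of finite energy that vanish at infinity and are discrete harmonic off $A_t$.

**Theorem 3.** *For $t,k\ge1$ and $\lambda\ge1$, with probability at least $1-2e^{-\lambda^2}$ given $\mathcal F_t$,*

$$\Bigl|\sum_{s=t+1}^{t+j}h(X_s)\Bigr|\le C\lambda\sqrt{k\,\mathcal E(h)\log(t+2)}\qquad\text{for all }h\in\mathcal H_t\text{ and }j\le k. \tag{17}$$

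*Proof.* By the maximum principle, $\mathcal H_t$ is a finite-dimensional Hilbert space with squared norm $\mathcal E$, and $\sup|h|\le\max_{A_t}h-\min_{A_t}h$. The effective resistance in $\mathbb Z^2$ between sites at distance at most $t$ is $O(\log(t+2))$. Hence $\sup|h|^2\le C\mathcal E(h)\log(t+2)$.

The linear functionals $h\mapsto h^{A_{s-1}}(X_s)$ therefore have norm at most $L=C\sqrt{\log(t+2)}$. By (16) they are martingale differences in the dual space. Pinelis's inequality [14, Theorem 3.5] states that a Hilbert space martingale started at zero, with $k$ increments of norm at most $L$, reaches norm $r$ with probability at most $2\exp(-r^2/(2kL^2))$. This proves (17) with $h^{A_{s-1}}$ in place of $h$.

The dipole terms in (5) involve at most $4k$ edges, each only once. By Cauchy–Schwarz their total is at most $C\sqrt{k\mathcal E(h)}$. ∎

For ordinary DLA, fluctuations of order $\sqrt k$ do occur. Let $R=R(A_t)$ be large. After a rotation, $A_t$ meets $R$ consecutive columns. Choose an occupied site in each, and let $\mu_1$ and $\mu_2$ be uniform on the first and the last $\lfloor R/3\rfloor$ of these sites. Put $h=a*(\mu_1-\mu_2)$, where $a=g_{\{0\}}$ is the potential kernel.

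The expansion $a(x)=\frac2\pi\log|x|+\text{const}+O(|x|^{-2})$ [12] gives $|h|\le C$ on $A_t$, so $\mathcal E(h)=-4\sum h\Delta h\le C$. It also gives $|h(KR,0)|\ge c$ for a large fixed integer $K$. While the radius is at most $2R$, the Harnack inequality bounds the hitting distribution from $(KR,0)$ by a constant times harmonic measure. Thus $\mathbb E[h(X_s)^2\mid\mathcal F_{s-1}]\ge c$, and the martingale $\sum h(X_s)$ gains variance at a linear rate until the radius doubles.

We conclude that DLA has infinitely many functionally independent conserved quantities with smooth joint laws, and that it obeys the continuum conservation law (1) up to square-root noise and a logarithm. None of this requires a regular interface or the absence of simulated surface tension. We have not decided whether (4) holds, so the conservation of the first moment remains open, as does a deterministic rate of decay for $v$ in (3).
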